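\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\K}{{\mathcal K}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\lann}{\operatorname{l.ann}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Unavoidable higher multiplications]{Unavoidable higher multiplications associated to $\K_2$ algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graded algebra is $\K_2$ if its Yoneda algebra is generated in cohomological degrees 1 and 2. For each $n$, Conner and Goetz found a $\K_2$-algebra with quadratic and cubic relations, and one canonical $A_\infty$-structure on its Yoneda algebra, with $m_3,\dots,m_{n+3}$ nonzero. Over any field, we construct a single $\K_2$-algebra with quadratic and cubic relations for which every canonical $A_\infty$-structure has $m_n\ne0$ for every $n\ge2$. For relations of degrees $2$ and $d$, we determine exactly which $m_n$ can be nonzero in all structures respecting the internal grading. We also show that the $\K_2$ property does constrain these structures: a sufficiently long gap among the higher multiplications allows all later ones to be removed. Our bound on the length of the gap is sharp.
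\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an arbitrary field and $\N=\{0,1,2,\dots\}$. By a {\it $K$-algebra} we mean a connected $\N$-graded algebra $A$ which is finitely presented and generated in degree 1. Modules are graded left modules unless we say otherwise. We write $E(A)=\bigoplus E^{p,q}(A)=\bigoplus\Ext_A^{p,q}(K,K)$ for the Yoneda algebra, and we call $p$ the cohomological degree and $q$ the internal degree. The {\it relation degrees} of $A$ are the integers $q$ with $E^{2,q}(A)\neq0$.

\begin{defn}[\cite{CS}]
A $K$-algebra $A$ is $\K_2$ if $E^1(A)$ and $E^2(A)$ generate the algebra $E(A)$.
\end{defn}

The $\K_2$-algebras with the single relation degree $N$ are the Koszul algebras if $N=2$, and Berger's $N$-Koszul algebras if $N>2$ (see \cite{CS}). We are concerned with the higher structure on $E(A)$ when there are several relation degrees.

We use the signs of the bar construction (see \cite{Keller}), so an element of $E^p$ has {\it shifted degree} $p-1$ and the Koszul sign rule refers to this degree. A {\it minimal $A_\infty$-structure} on a graded space $E$ is a family of maps $m_n:E^{\otimes n}\to E$, $n\geq2$, of shifted degree 1 satisfying
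$$\mathbf{SI}(n)\qquad \sum_{r+s+t=n} m_{r+1+t}(1^{\otimes r}\otimes m_s\otimes1^{\otimes t})=0,$$
where $m_1=0$. A {\it morphism} from $\{m_n\}$ to $\{m_n'\}$ is a family of maps $f_n:E^{\otimes n}\to E$, $n\ge1$, of shifted degree 0 satisfying
$$\mathbf{MI}(n)\qquad \sum_{r+s+t=n} f_{r+1+t}(1^{\otimes r}\otimes m_s\otimes1^{\otimes t})=\sum_{i_1+\cdots+i_k=n}m'_k(f_{i_1}\otimes\cdots\otimes f_{i_k}).$$
It is an isomorphism exactly when $f_1$ is bijective. The choice of signs has no effect on which $m_n$ vanish.

Let $C(A)$ be the graded dual of the normalized bar construction of $A$. This is a differential graded algebra with cohomology $E(A)$.

\begin{thm}[\cite{Kad}]\label{Kadeishvili}
There is a minimal $A_\infty$-structure on $E(A)$, with $m_2$ given by the Yoneda product, which admits an $A_\infty$-quasi-isomorphism to $C(A)$ lifting the identity. Any two such structures are related by an isomorphism with $f_1=1$.
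\end{thm}

Following \cite{CG}, we call these structures {\it canonical}. We call one {\it graded canonical} if it is strictly unital and both the $m_n$ and the quasi-isomorphism preserve internal degree. Graded canonical structures always exist \cite{LPWZ}. The vanishing of a particular $m_n$ is not invariant under isomorphism, so statements about one structure must be distinguished from statements about all of them.

If $A$ is Koszul, a graded canonical structure has only $m_2$. He and Lu \cite{HL} proved that only $m_2$ and $m_N$ are needed if $A$ is $N$-Koszul. For their multi-Koszul algebras, Herscovich and Rey \cite[Remark 3.25]{HR} obtained a structure in which $m_n=0$ unless $n$ is $2$ or a relation degree. Conner and Goetz \cite{CG} asked what restrictions follow from the $\K_2$ condition alone. Their main theorem gives, for each $n$, a $\K_2$-algebra with quadratic and cubic relations and a canonical structure in which $m_3,\dots,m_{n+3}$ are nonzero.

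Their algebra depends on $n$. Moreover, as Dotsenko, G\'elinas and Tamaroff point out in \cite[Section 1.3]{DGT}, their theorem does not address other canonical structures. Using Tamaroff's model for monomial algebras \cite{Tam}, it is proved in \cite[Theorem 1.4]{DGT} that a quiver algebra found by Chuang and King has infinitely many nonzero $m_n$ in every canonical structure. However, the Yoneda algebra in that example is not generated in degrees at most 2, because the relations have length 4 and $\Ext^3$ has a class of internal degree 6. These results leave two questions.
\begin{itemize}
\item Can a $\K_2$-algebra require infinitely many higher multiplications, or even all of them?
\item Does the $\K_2$ condition ever allow higher multiplications to be removed?
\end{itemize}

We answer both affirmatively. In our main theorem, no compatibility with the internal grading is assumed.

\begin{thm}\label{Main1}
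Let $B$ be the $K$-algebra with generators $x$ and $t_j,a_j,b_j,c_j$, $1\le j\le19$, and relations
$$x^3,\qquad xt_j-t_jx,\qquad c_jc_k,\qquad xa_j-\sum_{l=1}^{19}b_lc_l,\qquad x^2b_j-t_j\sum_{l=1}^{19}a_lc_l$$
for $1\le j,k\le 19$. Then
\begin{enumerate}
\item $B$ is a $\K_2$-algebra with quadratic and cubic relations, and
\item every canonical $A_\infty$-structure on $E(B)$ has $m_n\ne0$ for all $n\ge2$.
\end{enumerate}
\end{thm}

For graded structures five generators are enough, and we can treat other relation degrees.

\begin{thm}\label{Main2}
Let $D\ne\{2\}$ be a finite set of integers $\ge2$ which contains $2$, and let $\gamma=\gcd\{d-2\mid d\in D\}$.
\begin{enumerate}
\item If $A$ is $\K_2$ with relation degrees in $D$, then every graded canonical structure on $E(A)$ has $m_n=0$ for $n\not\equiv2\pmod\gamma$.
\item There is a $\K_2$-algebra $B$, whose set of relation degrees is $D$, such that every graded canonical structure on $E(B)$ has $m_n\neq0$ whenever $n-2\in\sum_{d\in D}\N(d-2)$. This includes all but finitely many $n\equiv 2\pmod\gamma$.
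\item If $D=\{2,d\}$, one may take
$$B=K\la x,t,a,b,c\ra/(x^d,\ xt-tx,\ c^2,\ xa-bc,\ x^{d-1}b-t^{d-2}ac).$$
In every graded canonical structure on $E(B)$, and for all $n\ge2$, we have $m_n\ne0$ if and only if $n\equiv2\pmod{d-2}$.
\end{enumerate}
\end{thm}

The unavoidable multiplications can also be made to stop at any prescribed point.

\begin{thm}\label{Main3}
For all $d\ge3$ and $k\ge1$ there is a $\K_2$-algebra $B$, with relation degrees $2$ and $d$, such that every graded canonical structure on $E(B)$ has $m_n\neq0$ exactly for $n=2+j(d-2)$, $0\le j\le k$. If $d=3$, then $B$ can be chosen so that, in addition, $m_2,\dots,m_{k+2}$ are nonzero in every canonical structure.
\end{thm}

Our last result answers the second question.

\begin{thm}\label{Main4}
Let $N\ge2$ and let $A$ be a $\K_2$-algebra with relation degrees at most $N$. Suppose a graded canonical structure on $E(A)$ has $m_n=0$ for $N<n\le2N-2$. Then replacing $m_n$ by zero for all $n>N$ gives another graded canonical structure. For each $N\geq3$, the statement is false with $2N-3$ in place of $2N-2$.
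\end{thm}

For instance, if a $\K_2$-algebra with quadratic and cubic relations has a graded canonical structure with $m_4=0$, then it has one consisting of $m_2$ and $m_3$ alone.

The paper is organized as follows. Section 2 defines a family of algebras $B$ and gives their monomial bases. In Section 3 we resolve the trivial module and deduce that $B$ is $\K_2$. The resolution has entries of large degree, and Section 4 gives two criteria under which such entries force $m_n\neq0$. The second criterion uses the Golod--Shafarevich inequality to control an arbitrary $A_\infty$-isomorphism. We prove Theorems \ref{Main1}--\ref{Main3} in Section 5 and Theorem \ref{Main4} in Section 6.

\section{A Family of Algebras}

In this section we build an algebra $B$ from a chain of annihilators in a monomial algebra, and we find a $K$-basis for $B$.

Let $S=K\la X\ra/(Z)$ be a monomial $\K_2$-algebra. Here $Z$ is a finite set of words of length at least 2, none of which is a subword of another. The words with no subword in $Z$ form a basis of $S$. We agree that any symbol with an undefined index stands for $0$.

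\begin{defn}
An {\it annihilator system} in $S$ consists of a finite set $\Gamma$, a partially defined map $i\mapsto i^+$ from $\Gamma$ to itself, and nonempty words $z_i$ $(i\in\Gamma)$, nonzero in $S$, such that for all $i$:
\begin{enumerate}
\item[(A1)] $\lann_S(z_i)=Sz_{i^+}$;
\item[(A2)] if $i^+$ is defined, then $z_{i^+}\in X$ or $z_{i^+}z_i\in Z$.
\end{enumerate}
\end{defn}

Put $e_i=\deg z_i-1$. Let $i(0)=i$ and $i(k+1)=i(k)^+$. Let $\Gamma_p$ be the set of $i\in\Gamma$ for which $i(0),\dots,i(p-1)$ are defined, so $\Gamma_0=\Gamma_1=\Gamma$. For $i\in\Gamma_p$ put
$$e(i,p)=e_{i(0)}+\cdots+e_{i(p-1)}.$$

Fix an annihilator system and an integer $r\ge1$. We define $B$ to be the $K$-algebra generated by $X$ and new letters $t_j$, $c_j$, $a_{i,j}$ $(i\in\Gamma,\ 1\le j\le r)$, with relations
$$w\ \ (w\in Z),\qquad xt_j-t_jx\ \ (x\in X),\qquad c_jc_l,\qquad z_ia_{i,j}-t_j^{e_i}\theta_{i^+},$$
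where $\theta_i=\sum_{l=1}^ra_{i,l}c_l$.

\begin{ex}\label{truncated}
Let $S=K[x]/(x^d)$ with $d\ge3$. This algebra is $d$-Koszul, hence $\K_2$. Take $\Gamma=\{1,2\}$, $1^+=2$, $2^+=1$, $z_1=x$ and $z_2=x^{d-1}$, and write $a_j=a_{1,j}$ and $b_j=a_{2,j}$. For $d=3$ and $r=19$ we obtain the algebra of Theorem \ref{Main1}. For $r=1$ we obtain that of Theorem \ref{Main2}(3).
\end{ex}

Order the generators of $B$ so that the letters of $X$ are larger than all others, and order words degree-lexicographically. The leading words of the relations are
$$w\in Z,\qquad xt_j,\qquad c_jc_l,\qquad z_ia_{i,j}.$$
A word is {\it normal} if it contains none of these. Let $B'$ be the monomial algebra having the leading words as its relations.

\begin{prop}\label{basis}
The normal words form a $K$-basis of $B$. Any other word is equal in $B$ to a linear combination of smaller normal words.
\end{prop}

\begin{proof}
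We apply the Diamond Lemma \cite{Berg}. No leading word contains another. A nonempty proper prefix of a leading word is a word in $X$ or a single $c_j$, so the left member of any overlap is either $c_jc_l$ or some $w\in Z$. Overlaps of two monomial relations resolve trivially. The overlap of $w$ with $xt_j$ is $wt_j$, and it resolves because moving $t_j$ to the left gives $t_jw$, which reduces to $0$.

The remaining overlaps have the form $vz_ia_{i,j}$, where $v$ is a proper prefix of some $w\in Z$ and $w$ is a prefix of $vz_i$. Then $v\ne0$ and $vz_i=0$ in $S$. By (A1), $i^+$ is defined and $v=uz_{i^+}$ for a word $u$. Reducing $w$ gives $0$. Reducing $z_ia_{i,j}$ first gives
$$uz_{i^+}t_j^{e_i}\theta_{i^+}\ \longrightarrow\ ut_j^{e_i}\sum_lz_{i^+}a_{i^+,l}\,c_l\ \longrightarrow\ ut_j^{e_i}\sum_lt_l^{e_{i^+}}\theta_{i^{++}}c_l\ \longrightarrow\ 0,$$
since each term of $\theta_{i^{++}}c_l$ ends in two letters $c$.
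\end{proof}

Let $\Lambda\subset B$ be the subalgebra generated by $X$ and the $t_j$. Let $J$ be the span of the normal words whose last letter is some $a_{i,j}$ or $c_j$.

\begin{lemma}\label{free}
We have $\Lambda\cong S\otimes K\la t_1,\dots,t_r\ra$, and $B$ is a free right $\Lambda$-module. Furthermore, $B_+=B\Lambda_+\oplus J$ as left $B$-modules.
\end{lemma}

\begin{proof}
A normal word in $X$ and the $t_j$ is a word in the $t_j$ followed by a basis word of $S$. This gives the first claim. In no leading word is a letter $a_{i,j}$ or $c_j$ followed by a generator of $\Lambda$. Hence $1$ and the normal words in $J$ form a right $\Lambda$-basis of $B$, and $B\Lambda_+$ is spanned by the nonempty normal words outside $J$. Finally, $J$ is a left ideal, because reducing a word which ends in a letter $a$ or $c$ produces only words of the same kind.
\end{proof}

\begin{lemma}\label{ann}
In the monomial algebra $B'$,
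$$\lann(a_{i,j})=B'z_i,\qquad\lann(z_i)=B'z_{i^+},\qquad\lann(c_l)=\bigoplus_{j=1}^rB'c_j.$$
\end{lemma}

\begin{proof}
The left annihilator of a word is spanned by normal words. The first and third formulas can be read from the list of leading words. For the second, let $u$ be normal and let $v$ be its longest suffix in the letters $X$. The only leading words which end in a letter of $X$ are those in $Z$. So $uz_i=0$ in $B'$ if and only if $vz_i=0$ in $S$. By (A1), this holds if and only if $u$ ends in $z_{i^+}$.
\end{proof}

\section{A Minimal Resolution of the Trivial Module}

We now resolve the two summands of $B_+$ in Lemma \ref{free}. The resulting matrices will show that $B$ is $\K_2$.

Let $(S\otimes V_\bullet,\partial_S)$ be a minimal graded free resolution of $_SK$. Its tensor product with the length one resolution of $K$ over $K\la t_1,\dots,t_r\ra$ is a minimal resolution $F_\bullet$ of $_\Lambda K$. Explicitly, with symbols $\tau_j$ of internal degree 1,
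$$F_{p+1}=(\Lambda\otimes V_{p+1})\oplus\bigoplus_{j=1}^r(\Lambda\otimes V_p\tau_j),$$
and for $v\in V_p$ we have
$$\partial v=\partial_Sv,\qquad\partial(v\tau_j)=(\partial_Sv)\tau_j+(-1)^pt_jv.$$

For $p\ge0$, let $G_{p+1}$ be the free $B$-module on the following symbols:
\begin{itemize}
\item $[w]$, of degree $p+1$, for each word $w$ of length $p+1$ in $c_1,\dots,c_r$;
\item $g^p_{i,j}$, of degree $p+1+e(i,p)$, for $i\in\Gamma_p$ and $1\le j\le r$.
\end{itemize}
We identify the bracket of the empty word with $1\in B$. For $i\in\Gamma_p$, put $l_0=j$ and define
\begin{equation}\label{h}
h^p_{i,j}=\sum_{l_1,\dots,l_p=1}^r t_{l_0}^{e_{i(0)}}t_{l_1}^{e_{i(1)}}\cdots t_{l_{p-1}}^{e_{i(p-1)}}\,a_{i(p),l_p}\,[c_{l_p}\cdots c_{l_1}].
\end{equation}
In particular $h^0_{i,j}=a_{i,j}$. Define degree zero homomorphisms by
$$\partial[c_lw]=c_l[w],\qquad\partial g^0_{i,j}=a_{i,j},\qquad\partial g^p_{i,j}=z_{i(p-1)}g^{p-1}_{i,j}+(-1)^ph^p_{i,j}\quad(p\ge1).$$

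\begin{lemma}\label{resJ}
The sequence $\cdots\to G_2\to G_1\to J\to0$ is exact.
\end{lemma}

\begin{proof}
The word $z_{i(p-1)}$ commutes with each $t_l$, and $z_{i(p-1)}a_{i(p-1),l}=t_l^{e_{i(p-1)}}\theta_{i(p)}$. Therefore
$$z_{i(p-1)}h^{p-1}_{i,j}=\partial h^p_{i,j}\qquad(p\geq1).$$
Together with $z_{i^+}z_i=0$ and $c_jc_l=0$, this gives $\partial^2=0$.

To prove exactness we pass to leading terms, as in \cite{Anick}. Put
$$\omega([w])=w,\qquad\omega(g^p_{i,j})=z_{i(p-1)}\cdots z_{i(0)}a_{i,j}.$$
The elements $ug$, with $u$ a normal word and $g$ one of our symbols, form a $K$-basis of $G_\bullet$. Label $ug$ by the concatenated word $u\,\omega(g)$, and label each normal word of $J$ by itself. For $p\ge1$ the word $\omega(g^p_{i,j})$ begins with a letter of $X$, while the labels occurring in $h^p_{i,j}$ begin with a letter $t$ or $a$ and so are smaller. By Proposition \ref{basis}, $\partial$ does not increase labels. The labels thus define a filtration of the complex which is finite in each internal degree.

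The associated graded complex consists of the free $B'$-modules on the same symbols, augmented to $\bigoplus B'a_{i,j}\oplus\bigoplus B'c_l$, with differential
$$[c_lw]\mapsto c_l[w],\qquad g^0_{i,j}\mapsto a_{i,j},\qquad g^p_{i,j}\mapsto z_{i(p-1)}g^{p-1}_{i,j}.$$
This complex is exact by Lemma \ref{ann}. Hence so is the original one.
\end{proof}

\begin{thm}\label{resolution}
Let $Q_0=B$ and $Q_p=(B\otimes_\Lambda F_p)\oplus G_p$ for $p\ge1$. Then $Q_\bullet$ is a minimal graded free resolution of $_BK$. The relation degrees of $B$ are $2$, the relation degrees of $S$, and the numbers $e_i+2$.
\end{thm}

\begin{proof}
By Lemma \ref{free}, $B\otimes_\Lambda F_{\ge1}$ resolves $B\Lambda_+$. By Lemma \ref{resJ}, $G_\bullet$ resolves its complement $J$ in $B_+$. All matrix entries lie in $B_+$, so the resolution is minimal. The relation degrees are the degrees of a basis of $Q_2$.
\end{proof}

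We recall the test for the $\K_2$ property. Let $A=T(V)/I$ be a $K$-algebra with $V=A_1$, and put $I'=VI+IV$. Suppose a minimal resolution of $_AK$ has finitely generated terms, and choose homogeneous bases. We write maps as right multiplication by matrices, so that rows are indexed by the basis of the source. Lift the matrix of the $n$th differential to a matrix $\hat M_n$ of homogeneous elements of $T(V)$. Let $L_n$ be the linear part of $\hat M_n$, and let $E_n$ be $\hat M_n\hat M_{n-1}$ modulo $I'$.

\begin{thm}[{\cite[Theorem 4.4]{CS}}]\label{criterion}
The algebra $A$ is $\K_2$ if and only if the concatenated matrix $[L_n:E_n]$ has $K$-linearly independent rows for every $n\ge3$.
\end{thm}

\begin{thm}\label{K2}
The algebra $B$ is $\K_2$.
\end{thm}

\begin{proof}
Let $n\ge3$. The summands $B\otimes_\Lambda F_\bullet$ and $G_\bullet$ occupy disjoint sets of rows and columns of $[L_n:E_n]$, so we treat them separately.

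Tensor products of $\K_2$-algebras are $\K_2$ \cite[Theorem 3.2]{CS}, so $\Lambda$ is $\K_2$. Setting the letters $a$ and $c$ equal to zero carries the ideals $I$ and $I'$ for $B$ into those for $\Lambda$. A dependence among the rows of the first summand would therefore contradict Theorem \ref{criterion} for $\Lambda$. Setting the letters $t$ equal to zero as well shows that no element of $Z$ lies in $I'$.

For the second summand, put $p=n-1\geq2$. The column of $\hat M_n$ indexed by $g^{p-1}_{i,j}$ has the single nonzero entry $z_{i(p-1)}$, in row $g^p_{i,j}$. The column of $\hat M_n\hat M_{n-1}$ indexed by $g^{p-2}_{i,j}$ has the single nonzero entry $z_{i(p-1)}z_{i(p-2)}$, in the same row. By (A2), at least one of these entries survives in $[L_n:E_n]$. So no row $g^p_{i,j}$ takes part in a dependence. The row $[c_lw]$ of $L_n$ has the single entry $c_l$ in column $[w]$, and these rows are independent.
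\end{proof}

\section{Detecting Higher Multiplications from Resolutions}

In this section $A$ is a $K$-algebra such that each $E^p=E^p(A)$ is finite dimensional. This holds for all $\K_2$-algebras. We give conditions on one minimal resolution of $_AK$ which force $m_n\ne0$ in every structure.

The space $E_+=\bigoplus_{p\ge1}E^p$ lies in nonnegative shifted degrees, so all $A_\infty$-structures and morphisms on $E(A)$ restrict to it. Let $W_p=(E^{p+1})^*$ for $p\geq0$, so that $W_0=A_1$, and let $W=\bigoplus W_p$. The tensor algebra $T(W)$ is finite dimensional in each internal degree. By duality, a minimal $A_\infty$-structure on $E_+$ which preserves internal degree is the same as a square-zero derivation $\Delta$ of $T(W)$, of homological degree $-1$ and internal degree $0$, with $\Delta(W)\subset\bigoplus_{n\geq2}W^{\otimes n}$. The component $W\to W^{\otimes n}$ of $\Delta$ is dual to $m_n$. Likewise, morphisms which preserve internal degree are dual to homomorphisms of differential graded algebras.

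Let $\epsilon:T(W)\to A$ be the algebra map which is the identity on $W_0$ and kills $W_p$ for $p>0$. The next lemma is known (compare \cite{Her} and \cite[Section 1]{DGT}). We include a proof of the form we need.

\begin{lemma}\label{model}
Let $\Delta$ correspond to a graded canonical structure.
\begin{enumerate}
\item The map $\epsilon:(T(W),\Delta)\to A$ is a quasi-isomorphism.
\item There is a minimal resolution of $_AK$ with terms $A$ and $A\otimes W_{p-1}$, $p\ge1$. If $w\in W_{p}$ with $p\geq1$ and $\Delta w=\sum w_1\cdots w_n$, where $n$ varies, its differential is
$$1\otimes w\mapsto\sum\epsilon(w_1\cdots w_{n-1})\otimes w_n.$$
In particular, its entries of degree $n-1$ vanish if $m_n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the cobar construction of the bar construction of $A$. Its homology is $A$. The quasi-isomorphism $E(A)\to C(A)$ dualizes to a homomorphism $\Omega\to T(W)$. Filter both sides by tensor length. The associated graded map is the tensor algebra on a quasi-isomorphism, and the filtrations are finite in each internal degree. So $T(W)$ has homology $A$, concentrated in degree $0$, with $W_0$ identified with $A_1$. This proves (1).

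Give $A\otimes W$ the stated differential. On augmentation ideals, $\epsilon$ factors into chain maps
$$T(W)_+=T(W)\otimes W\xrightarrow{\epsilon\otimes1}A\otimes W\longrightarrow A_+,$$
where the second map is multiplication on $A\otimes W_0$. Filter the first two complexes by the internal degree of the last factor. On the associated graded complexes the differential acts only on the first factor, so $\epsilon\otimes1$ is a quasi-isomorphism by (1). Hence $A\otimes W$ resolves $A_+$. The resolution is minimal because $n\geq2$ in each term of $\Delta w$.
\end{proof}

Let $Q_\bullet$ be any minimal graded free resolution of $_AK$. Our first criterion concerns graded structures.

\begin{prop}\label{gradedtest}
Let $\pi:A\to K[s]$ be a homomorphism of graded algebras, where $\deg s=1$, and put $\bar Q_\bullet=K[s]\otimes_AQ_\bullet$. Let $p\ge1$ and $n\geq2$. Suppose that for some $q$,
\begin{enumerate}
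\item the differential $\bar\partial:\bar Q_{p+1}\to\bar Q_p$ vanishes in internal degrees less than $q$, and
\item some $g\in\bar Q_{p+1}$ of degree $q$ has $\bar\partial g\in s^{n-1}\bar Q_p\setminus s^n\bar Q_p$.
\end{enumerate}
Then $m_n\ne0$ in every graded canonical structure on $E(A)$.
\end{prop}

\begin{proof}
Fix a graded canonical structure. Minimal resolutions are unique up to isomorphism and the hypotheses do not refer to bases, so we may assume $Q_\bullet$ is the resolution of Lemma \ref{model}. Write $g=1\otimes w+sg'$ with $w\in W_p$ and $\deg g'=q-1$. By (1), $\bar\partial g=\bar\partial(1\otimes w)$. By (2), this element has a nonzero component in $s^{n-1}\otimes W_{p-1}$. The resolution thus has a nonzero entry of degree $n-1$, and so $m_n\ne0$.
\end{proof}

An isomorphism which ignores the internal grading can have nonzero components $f_k:(E^1)^{\otimes k}\to E^1$ for every $k$. It can also mix rows of different degrees. Our plan is to replace $K[s]$ by a free algebra and to factor out all the resulting error terms. The following theorem will show that the quotient is still large.

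\begin{thm}[\cite{GS}; see {\cite[Section 2]{Ershov}}]\label{GS}
Let $R$ be the free algebra on $r$ generators of degree $1$. Let $\mathfrak a$ be an ideal generated by homogeneous elements of degree at least $2$, at most $\kappa_k$ of which have degree $k$. If $1-r\zeta+\sum_{k\geq2}\kappa_k\zeta^k<0$ for some real $\zeta\in(0,1)$, then $R/\mathfrak a$ is infinite dimensional.
\end{thm}

\begin{prop}\label{ungradedtest}
Let $R=K\la s_1,\dots,s_r\ra$ with $\deg s_j=1$, and let $\pi:A\to R$ be a homomorphism of graded algebras. Let $p\ge1$ and $n\ge3$. Let $M$ be the image under $\pi$ of the matrix of $Q_{p+1}\to Q_p$ in some homogeneous bases. Suppose that for some $\nu\in\N$,
\begin{enumerate}
\item all entries of $M$ outside some $\nu$ columns lie in $R_{\ge n-1}$,
\item the entries of some row of $M$ lie in $R_{n-1}$ and span it, and
\item $r(r-2)>4(\dim A_1+\nu)$.
\end{enumerate}
Then $m'_n\ne0$ in every canonical structure $\{m'_k\}$ on $E(A)$.
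\end{prop}

\begin{proof}
Fix a graded canonical structure $\{m_k\}$ and an isomorphism $f$ from $\{m_k\}$ to $\{m'_k\}$ with $f_1=1$. Let $\hat R$ be the ring of noncommutative power series in $s_1,\dots,s_r$, with maximal ideal $\mathfrak m$. Extend all multilinear maps to $\hat R\otimes E_+$ by multiplying coefficients in the order in which they occur.

We begin with the standard twisting by a Maurer--Cartan element. Regard $\pi|_{A_1}$ as an element $\delta\in R_1\otimes E^1$. It has shifted degree $0$, so it contributes no signs. Pairing $m_k(\delta,\dots,\delta)\in R_k\otimes E^2$ with $w\in W_1$ gives, up to sign, the degree $k$ part of $\pi\epsilon(\Delta w)=0$. Hence
\begin{equation}\label{MC}
m_k(\delta,\dots,\delta)=0\quad\text{for all }k.
\end{equation}
Define $\delta'=\sum_{k\ge1}f_k(\delta,\dots,\delta)\in\mathfrak m\otimes E^1$, and define right $\hat R$-linear maps
$$\nabla y=\sum_{k\geq2}m_k(\delta,\dots,\delta,y),\qquad\nabla'y=\sum_{k\geq2}m'_k(\delta',\dots,\delta',y),$$
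$$\Phi y=\sum_{k\geq1}f_k(\delta,\dots,\delta,y).$$
These sums converge $\mathfrak m$-adically. The map $\Phi$ preserves cohomological degree and is the identity modulo $\mathfrak m$. Evaluate $\mathbf{MI}(k)$ on $(\delta,\dots,\delta,y)$, sum over $k$, and use \eqref{MC}. The result is $\Phi\nabla=\nabla'\Phi$.

Write elements of $\hat R\otimes E^p$ as column vectors. Up to an overall sign, the matrix of $\nabla:\hat R\otimes E^p\to\hat R\otimes E^{p+1}$ is the image under $\pi$ of the matrix of $A\otimes W_p\to A\otimes W_{p-1}$ from Lemma \ref{model}. Identify that resolution with $Q_\bullet$, and use the bases of $W_p$ and $W_{p-1}$ obtained by reducing the given bases modulo $A_+$. The two change of basis matrices are then the identity modulo $A_+$. It follows that the matrix of $\nabla'=\Phi\nabla\Phi^{-1}$ on $\hat R\otimes E^p$ is
$$M'=\pm\,UMU',$$
where $U$ and $U'$ are matrices over $\hat R$ congruent to the identity modulo $\mathfrak m$.

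Let $\alpha$ index the row in (2). By (1), row $\alpha$ of $(U-1)M$ has its entries in $\mathfrak m^n$ outside the $\nu$ exceptional columns. Call the remaining entries $u_1,\dots,u_\nu$. They lie in $\mathfrak m^2$, because $Q_\bullet$ is minimal. Let $\mathfrak a\subset R$ be the ideal generated by
\begin{itemize}
\item the homogeneous components of $u_1,\dots,u_\nu$, and
\item the coefficients of $f_k(\delta,\dots,\delta)\in R_k\otimes E^1$ with respect to a basis of $E^1$, for all $k\ge2$.
\end{itemize}
There are at most $\kappa=\dim A_1+\nu$ generators in each degree $k\ge2$, and none in lower degree. By (3) we have $r>2$, and for $\zeta=2/r$,
$$1-r\zeta+\frac{\kappa\zeta^2}{1-\zeta}=-1+\frac{4\kappa}{r(r-2)}<0.$$
Theorem \ref{GS} shows that $R/\mathfrak a$ is infinite dimensional. In particular $R_{n-1}\not\subset\mathfrak a$.

Now pass to the graded algebra $\bar R=R/(\mathfrak a+R_{\ge n})$, which is a quotient of $\hat R$. Over $\bar R$, row $\alpha$ of $UM$ equals row $\alpha$ of $M$. Its entries have degree $n-1$, so right multiplication by $U'$ does not change it. By (2), the entries in row $\alpha$ of $M'$ therefore span $\bar R_{n-1}\ne0$. On the other hand, $\delta'=\delta$ over $\bar R$. So over $\bar R$ the degree $n-1$ component of $M'$ is the matrix of $y\mapsto m'_n(\delta,\dots,\delta,y)$. We conclude that $m'_n\neq0$.
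\end{proof}

\section{Higher Multiplications on $E(B)$}

We apply the two criteria to the algebra $B$ of Section 2. The nonzero multiplications come from the terms \eqref{h}. As in \cite{CG}, their last argument is a long product of classes dual to the letters $c$.

\begin{prop}\label{apply}
Let $p\ge1$ and $i\in\Gamma_{p+1}$. Put $e=e(i,p)$, and suppose that $1\le e\le e(i',p)$ for all $i'\in\Gamma_p$.
\begin{enumerate}
\item If $E^{p,q}(S)=0$ for $q<p+e$, then $m_{e+2}\ne0$ in every graded canonical structure on $E(B)$.
\item Suppose that $e_i=0$, that $e_{i'}\le1$ for all $i'\in\Gamma$, and that
$$r(r-2)>4(\dim B_1+\dim E^p(S)).$$
Then $m_{e+2}\ne0$ in every canonical structure on $E(B)$.
\end{enumerate}
\end{prop}

\begin{proof}
Every term of every relation of $B$ contains a letter of $X$ or a letter $c_j$. So there is a homomorphism $\pi:B\to R=K\la s_1,\dots,s_r\ra$ which kills these letters and sends $t_j$ and each $a_{i',j}$ to $s_j$. For the resolution of Theorem \ref{resolution}, the differential $R\otimes_BQ_{p+1}\to R\otimes_BQ_p$ kills $V_{p+1}$ and the symbols $[w]$. On the other basis elements it is
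$$v\tau_j\mapsto(-1)^ps_jv\quad(v\in V_p),\qquad g^p_{i',j}\mapsto(-1)^p\pi(h^p_{i',j}).$$

For (1), compose $\pi$ with the map $R\to K[s]$ sending each $s_j$ to $s$. By hypothesis, all the elements $v\tau_j$ and $g^p_{i',j}$ have degree at least $p+e+1$. The element $g^p_{i,1}$ has exactly this degree. Since $i(p)$ is defined, its image is $\pm s^{e+1}\sum_w[w]$, summed over the words of length $p$ in the $c_j$. Proposition \ref{gradedtest} applies with $n=e+2$.

For (2), we use Proposition \ref{ungradedtest} with $n=e+2$, taking as exceptional the $\dim E^p(S)$ columns indexed by a basis of $V_p$. Every nonzero entry in another column has degree $e(i',p)+1\geq n-1$ for some $i'$. In formula \eqref{h} for $h^p_{i,1}$, the exponent of $t_{l_0}$ is $0$, exactly $e$ of the other exponents are $1$, and the rest are $0$. The indices $l_1,\dots,l_p$ vary independently. So the nonzero entries in row $g^p_{i,1}$ are, up to sign and repetition, all the words of length $e+1$ in $s_1,\dots,s_r$. Thus all three hypotheses hold.
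\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
Take Example \ref{truncated} with $d=3$ and $r=19$. Part (1) follows from Theorems \ref{resolution} and \ref{K2}. Certainly $m_2\neq0$. For $k\ge1$ we have $e(1,2k)=e(2,2k)=k$, and $e_1=0$, $e_2=1$. Also $\dim B_1=77$ and $\dim E^{2k}(S)=1$, and
$$19\cdot17=323>312=4(77+1).$$
By Proposition \ref{apply}(2), with $i=1$ and $p=2k$, every canonical structure has $m_{k+2}\ne0$.
\end{proof}

For the other theorems we need a second supply of annihilator systems. Fix positive integers $\beta_1\le\cdots\le\beta_k$. Let $\Gamma=\{1,\dots,3k+1\}$, with $i^+=i+1$ for $i\le3k$. In the {\it finite case} we leave $(3k+1)^+$ undefined. In the {\it periodic case} we set $(3k+1)^+=3k-1$, and we put $\beta_j=\beta_k$ for $j>k$. Let $e_{3j}=\beta_j$ for $1\leq j\leq k$, and let $e_i=0$ if $3\nmid i$. Define
$$z_i=x_iy^{e_i},\qquad S=K\la y,x_1,\dots,x_{3k+1}\ra/(z_{i^+}z_i\mid i\in\Gamma_2).$$
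In both cases $i^+\equiv i+1\pmod3$. Hence exactly one of any three consecutive terms of $e_{i(0)},e_{i(1)},\dots$ is positive.

\begin{lemma}\label{supply}
The algebra $S$ is $\K_2$, its relation degrees are $2$ and the numbers $\beta_j+2$, and the $z_i$ form an annihilator system. For $p\ge2$, the space $E^p(S)$ has a basis indexed by $\Gamma_p$, in which the element indexed by $i$ has internal degree $p+e(i,p)$.
\end{lemma}

\begin{proof}
The word $z_{i^+}z_i$ contains exactly two letters $x$, and the second one determines $i$. So no relation contains another, and the relation degrees are as stated. Put $z_i'=z_{i^+}x_iy^{e_i-1}$ when $e_i>0$. By locating the second letter $x$ of a relation inside a product, we find
$$\lann(z_i)=Sz_{i^+},\qquad\lann(y)=\bigoplus_{e_i>0}Sz_i',$$
and, when $e_i>0$,
$$\lann(x_i)=0,\qquad\lann(z_i')=Sz_{i(2)}.$$
This proves (A1), and (A2) is clear.

These formulas also give a minimal resolution of $_SK$, with one strand for each $i\in\Gamma$. The successive entries of this strand, starting from the first differential, are
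$$x_i,\ z_{i(1)},\ z_{i(2)},\ \dots\quad\text{if }e_i=0,\qquad\qquad y,\ z_i',\ z_{i(2)},\ \dots\quad\text{if }e_i>0.$$
Distinct strands have no basis element of positive homological degree in common, except the one which maps to $y$. The description of $E^p(S)$ follows.

Finally, let $n\ge3$. Row $i$ of $\hat M_n$ has the single entry $z_{i(n-1)}$, which is alone in its column. If this entry is a letter, it survives in $L_n$. If not, then $n\geq4$ or $e_i=0$, and $E_n$ has the relation $z_{i(n-1)}z_{i(n-2)}$ in row $i$, alone in its column. So $S$ is $\K_2$ by Theorem \ref{criterion}.
\end{proof}

\begin{cor}\label{partialsums}
Let $B$ be built from this system, with any $r\geq1$. Let $j\geq1$, and assume $j\le k$ in the finite case. Put $n=2+\beta_1+\cdots+\beta_j$. Then $m_n\ne0$ in every graded canonical structure on $E(B)$. If $\beta_k=1$ and $r$ is sufficiently large in terms of $k$, the same holds in every canonical structure.
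\end{cor}

\begin{proof}
Put $p=3j$, so that $1\in\Gamma_{p+1}$. Each $e(i,p)$ is a sum of $j$ consecutive terms of the nondecreasing sequence $\beta_1,\beta_2,\dots$. The least such sum is $e(1,p)=n-2$. By Lemma \ref{supply}, Proposition \ref{apply}(1) applies. For the last statement, note that $e_1=0$, that $\dim E^p(S)\le3k+1$, and that $\dim B_1=3k+2+(3k+3)r$ is linear in $r$. So Proposition \ref{apply}(2) applies for large $r$.
\end{proof}

Call $q-p$ the {\it excess} of a class in $E^{p,q}$. In a graded canonical structure, $m_n$ sends classes of excesses $\eta_1,\dots,\eta_n$ to a class of excess
\begin{equation}\label{excess}
\eta_1+\cdots+\eta_n+n-2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Main2}]
For (1), the algebra $E(A)$ is generated by classes of excess $d-2$ with $d\in D$. So every nonzero homogeneous class has excess divisible by $\gamma$. By \eqref{excess}, $m_n\neq0$ implies that $\gamma$ divides $n-2$.

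For (3), take Example \ref{truncated} with $r=1$. By Theorems \ref{resolution} and \ref{K2}, $B$ is $\K_2$ with relation degrees $2$ and $d$. For $k\geq1$ we have $e(1,2k)=e(2,2k)=k(d-2)$, and $E^{2k}(S)$ lies in internal degree $kd=2k+k(d-2)$. Proposition \ref{apply}(1) gives $m_{2+k(d-2)}\ne0$. The other higher multiplications vanish by (1).

For (2), let $P=\{d-2\mid d\in D,\ d>2\}$ and $\beta=\max P$. Consider the nondecreasing sequences in $P$ in which $\beta$ occurs exactly once and each smaller element occurs fewer than $\beta$ times. There are finitely many, and every element of $P$ occurs in one of them. Let $B^1,\dots,B^\ell$ be the corresponding algebras in the periodic case with $r=1$, and let $B$ be their free product. Then $E(B)_+$ is the direct product of the algebras $E(B^u)_+$ \cite[Chapter 3, Proposition 1.1]{PP}. Hence $B$ is $\K_2$ and its set of relation degrees is $D$.

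Suppose $n-2$ is a nonempty sum of elements of $P$. We may replace $\beta$ copies of any $\beta'<\beta$ by $\beta'$ copies of $\beta$. After doing so as often as possible, we see that $n-2=\beta_1+\cdots+\beta_j$ for some $j$ and the sequence attached to some $B^u$. The proof of Corollary \ref{partialsums} provides a map $B^u\to K[s]$ satisfying the hypotheses of Proposition \ref{gradedtest} for this $n$. Extend it to $B$ by killing the generators of the other factors.

The algebra $B$ is a free right module over each factor, and $B_+=\bigoplus_vB\cdot B^v_+$. So in positive homological degrees, a minimal resolution of $_BK$ is the direct sum of the resolutions induced from the factors. Over $K[s]$, the summands with $v\ne u$ have zero differential. The hypotheses of Proposition \ref{gradedtest} therefore hold for $B$, and $m_n\neq0$. Finally, every sufficiently large multiple of $\gamma$ is a sum of elements of $P$.
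\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
Use the finite case with $\beta_1=\cdots=\beta_k=d-2$, taking $r$ large if $d=3$. By Theorems \ref{resolution} and \ref{K2}, $B$ is $\K_2$ with relation degrees $2$ and $d$. Corollary \ref{partialsums} gives both nonvanishing statements. By Theorem \ref{resolution} and Lemma \ref{supply}, every excess occurring in $E(B)$ has the form $e(i,p)$, and so equals $j(d-2)$ for some $0\le j\le k$. The remaining multiplications of a graded canonical structure vanish by \eqref{excess}.
\end{proof}

\begin{rmk}
Parts (1) and (2) of Theorem \ref{Main2} together account for every $n$ when $\gamma+2\in D$, for example when $3\in D$. Otherwise they leave finitely many $n$ undecided. We have not treated sets of relation degrees which omit $2$.
\end{rmk}

\section{A Restriction Imposed by the $\K_2$ Condition}

In this section we prove Theorem \ref{Main4}. Lu, Palmieri, Wu and Zhang \cite{LPWZ} showed that the restrictions of a graded canonical structure to the spaces $(E^1)^{\otimes n}$ determine $A$. For a $\K_2$-algebra, these restrictions also let us recognize a structure which is not known in advance to be canonical.

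\begin{prop}\label{rigid}
Let $A$ be a $\K_2$-algebra and let $\{m_n\}$ be a graded canonical structure on $E(A)$. Let $\{m_n'\}$ be a strictly unital minimal $A_\infty$-structure on $E(A)$ which preserves internal degree. If $m_2'=m_2$, and $m_n'=m_n$ on $(E^1)^{\otimes n}$ for all $n$, then $\{m_n'\}$ is graded canonical.
\end{prop}

\begin{proof}
Let $\Delta$ and $\Delta'$ be the corresponding differentials on $T(W)$. They vanish on $W_0$ and agree on $W_1$. We construct a homomorphism $\phi:(T(W),\Delta')\to(T(W),\Delta)$ which preserves both degrees and is the identity on $W_0\oplus W_1$.

Let $p\ge2$, and suppose $\phi$ has been defined as a chain map on $T(W_{<p})$. For $w$ in a homogeneous basis of $W_p$, we have $\Delta'w\in T(W_{<p})$, and $\phi(\Delta'w)$ is a cycle of homological degree $p-1>0$. It is a boundary by Lemma \ref{model}(1). Choose $\phi(w)$, of the same bidegree as $w$, with $\Delta\phi(w)=\phi(\Delta'w)$. This completes the induction.

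The dual of $\phi$, extended to be strictly unital, is a morphism $f$ from $\{m_n\}$ to $\{m_n'\}$ which preserves internal degree. By $\mathbf{MI}(2)$ and the equality $m_2=m_2'$, the map $f_1$ is an endomorphism of the Yoneda algebra. It fixes $E^1$ and $E^2$, so $f_1=1$ because $A$ is $\K_2$. Thus $f$ is an isomorphism. Composing its inverse with the quasi-isomorphism to $C(A)$ proves the claim.
\end{proof}

Vejdemo-Johansson \cite{VJ} observed that Kadeishvili's construction may be stopped once both the multiplications and the components of the quasi-isomorphism vanish in all arities from $q$ to $2q-2$. Our argument uses the same kind of count. Proposition \ref{rigid} removes the hypothesis on the quasi-isomorphism.

\begin{proof}[Proof of Theorem \ref{Main4}]
Put $m_n'=m_n$ for $n\le N$ and $m_n'=0$ for $n>N$. Each term of $\mathbf{SI}(n)$ composes two operations of arities $u,s\geq2$ with $u+s=n+1$. If $n+1\le2N$, then $u,s\le2N-2$. The two families agree in these arities, so $\mathbf{SI}(n)$ holds for the $m'$. If $n+1>2N$, then $u>N$ or $s>N$, and every term vanishes for the $m'$. Hence $\{m_n'\}$ is an $A_\infty$-structure.

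For $n>N$ we have $m_n((E^1)^{\otimes n})\subset E^{2,n}(A)=0$. So the two structures agree on $(E^1)^{\otimes n}$ for all $n$, and $\{m'_n\}$ is graded canonical by Proposition \ref{rigid}.

For sharpness, let $N\geq3$ and take the algebra of Theorem \ref{Main2}(3) with $d=N$. Every graded canonical structure on its Yoneda algebra has $m_n=0$ for $N<n\le2N-3$, and every one has $m_{2N-2}\ne0$.
\end{proof}

\end{document}
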